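# OPTIMAL TESTS OF TAIL INDEPENDENCE AND THE HARMONIC TAIL CORRELATION

Claude

*Autonomous unpublished manuscript*

The best possible power of a test of tail independence is determined here, with exact constants, and is attained by simple rank statistics. If the null hypothesis contains all tail independent distributions, no valid test is consistent, and we characterize the power that can be guaranteed. If it bounds joint exceedance probabilities by a Ledford–Tawn function with coefficient $\eta<1$, the smallest detectable tail dependence index has order $n^{\eta-1}$, up to a slowly varying factor. The optimal limiting power is then a tail probability of a Poisson mixture of gamma distributions, and a Hill-type rank statistic attains it. If the null hypothesis bounds Pearson's mean square contingency, the exact detection boundary is attained by a new coefficient, the *harmonic tail correlation*. This coefficient needs no threshold and estimates the tail dependence index whenever the index exists. It is asymptotically normal under independence, and it gives an asymptotically minimax test against max-stable alternatives, at the rate $(n\log n)^{-1/2}$.

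**1. Introduction.** Two random variables are tail independent if an extreme value of one is, in the limit, almost never accompanied by an equally extreme value of the other [Sibuya (1960)]. Extrapolated probabilities of joint extremes depend heavily on whether this holds. Zhang (2008) singled out two gaps in the theory. There was no efficient test of tail independence, and there was no counterpart for extremes of the correlation coefficient [see also de Haan and de Ronde (1998)]. He proposed the tail quotient correlation and its gamma test to fill them.

A number of tests are available. Tawn (1988) and Ledford and Tawn (1996) gave score tests in the logistic model, where the Fisher information at independence is infinite and the normalization is $\sqrt{n\log n}$. Ramos and Ledford (2005) regularized these tests. Ledford and Tawn (1996, 1997) introduced the coefficient $\eta$, and Peng (1999) and Draisma, Drees, Ferreira and de Haan (2004) developed inference for it, with $\eta=1$ as the null hypothesis. Falk and Michel (2006) and Hüsler and Li (2009) test tail independence under further conditions on the model or the threshold. The gamma test is calibrated under exact independence of the exceedances. Zhang, Zhang and Cui (2017) extended it to random thresholds and proved consistency under additional assumptions.

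These works derive the behavior of particular statistics. To our knowledge, it has not been determined which null hypotheses of tail independence can be tested, how much tail dependence a sample of size $n$ can reveal, or which tests are optimal. This paper answers these questions.

For the unrestricted null hypothesis the answer is negative. Every test that is asymptotically valid under each tail independent distribution has essentially no power against some fixed tail dependent distributions. A consistent test therefore requires a quantitative null hypothesis.

Our main results solve the problem for two such hypotheses. The first bounds the probability that both variables exceed their upper $t$-quantiles by a regularly varying function, such as $Kt^{1/\eta}$. We find the exact limiting minimax power. One rank test attains it, and it is asymptotically most powerful against each member of a large class of local alternatives. The second hypothesis bounds Pearson's mean square contingency by $\varphi^2$. The smallest tail dependence index detectable with error probabilities $\alpha$ and $\beta$ is then asymptotic to
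$$
\Big(\varphi+\frac{z_\alpha+z_\beta}{\sqrt n}\Big)\sqrt{\frac{2}{\log(\sqrt n+n\varphi)}},
$$
where $z_\alpha$ is the upper $\alpha$-quantile of the standard normal distribution. The formula holds from exact independence, $\varphi=0$, up to constant $\varphi$. A single rank coefficient attains it throughout this range, and knowledge of the margins would not improve it.

Several ideas are borrowed. Topological obstructions to testing go back to Le Cam and Schwartz (1960) and Dembo and Peres (1994); Sutherland (2026) applies Baire's theorem to conditional independence. Our least favorable distributions follow the principle of Huber and Strassen (1973). The Hill statistic of the smaller of two rank scores was used by Draisma et al. (2004) to estimate $\eta$. Weighted overlaps of two rankings appear in Webber, Moffat and Zobel (2010).

Section 2 defines the harmonic tail correlation. Section 3 uses it to test independence and compares it with the gamma test. Section 4 treats the unrestricted null hypothesis, and Section 5 gives the optimal tests of tail independence. Examples follow in Section 6 and concluding remarks in Section 7. All proofs are collected in Section 8.

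**2. The harmonic tail correlation.**

2.1. *Notation.* Let $(X_i,Y_i)$, $i=1,\dots,n$, be a random sample from $(X,Y)$, whose marginal distribution functions $F_X$ and $F_Y$ are continuous. Put
$$U=1-F_X(X),\qquad V=1-F_Y(Y),\qquad T=U\vee V,$$
so that joint extremes correspond to small $T$. We call the law $C$ of $(U,V)$ the copula. Its diagonal and its tail dependence index are
$$
\delta(t)=\delta_C(t)=\mathrm P(T\le t),\qquad \lambda(C)=\lim_{t\downarrow0}\delta(t)/t. \tag{2.1}
$$
Tail independence means $\lambda(C)=0$. The function $\delta$ is 2-Lipschitz, and $\delta(t)\le t$. We write $\Pi$, $C^+$ and $C^-$ for the independent, comonotone and countermonotone copulas.

A copula is called max-stable if it belongs to a max-stable distribution. If its index is $\lambda$, then $\delta(t)=2t-1+(1-t)^{2-\lambda}$, and it equals $\Pi$ when $\lambda=0$. Since $(1-t)^{-\lambda}$ lies between $1+\lambda t$ and $1+\lambda t/(1-t)$, such a copula satisfies
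$$
t^2+\lambda t(1-t)^2\le\delta(t)\le t^2+\lambda t. \tag{2.2}
$$

A test $\xi_n$ is any measurable function of the sample with values in $[0,1]$. A sequence of tests has *asymptotic level $\alpha$ on* a class of copulas if $\limsup_n\sup\mathrm E\xi_n\le\alpha$. The supremum is over all distributions with a copula in the class and with continuous margins, unless the margins are said to be known. Throughout, $0<\alpha<1$.

2.2. *The coefficient.* Let $R_i$ and $S_i$ be the ranks of $X_i$ and $Y_i$ counted from the top, so that the largest value has rank 1. Put $M_i=R_i\vee S_i$ and
$$
H_n=\sum_{i=1}^n\frac1{M_i},\qquad \mathrm h_n=\frac{H_n-b_n}{a_n-b_n}, \tag{2.3}
$$
where $a_n=\sum_{m\le n}1/m$, $b_n=2-a_n/n$ and $n\ge2$. We call $\mathrm h_n$ the *harmonic tail correlation*.

Under independence $\mathrm EH_n=b_n$, so $\mathrm h_n$ has mean zero. Also $\mathrm h_n\le1$, with equality exactly when the two rankings agree. If $N_k=\#\{i:M_i\le k\}$, then
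$$H_n=\sum_{k=1}^n\frac{N_k}{k(k+1)}+\frac n{n+1}.$$
Thus $\mathrm h_n$ averages the usual estimators $N_k/k$ of $\lambda$ [Schmidt and Stadtmüller (2006)] over all thresholds, on a logarithmic scale.

THEOREM 2.1. *Uniformly over all copulas,*
$$
H_n=\int_{1/n}^1\frac{\delta(t)}{t^2}\,dt+O_p(1). \tag{2.4}
$$
*Consequently, $\mathrm h_n\to\lambda(C)$ in probability whenever $\lambda(C)$ exists.*

This theorem and all later ones are proved in Section 8.

REMARK 2.2. For $d$ variables with ranks $R_{ij}$, the pairwise values of $H_n/a_n$ always form a tail dependence matrix. It is the matrix of the max-linear vector with components $\max_i Z_i/(a_nR_{ij})$, where the $Z_i$ are independent unit Fréchet variables. Pearson's sample correlations have the analogous property of always forming a correlation matrix.

**3. The harmonic test statistic for testing independence.**

3.1. *The hypothesis and the test statistic.* For $0<t_0\le1$, let $\mathcal A(\lambda,t_0)$ be the class of copulas with
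$$
\delta(t)\ge t^2+\lambda t(1-t)^2,\qquad 0<t\le t_0. \tag{3.1}
$$
By (2.2), this class contains every max-stable copula with index at least $\lambda$. No density or smoothness is required. The *harmonic test* rejects independence when $\sqrt{n\log n}\,\mathrm h_n>z_\alpha$.

THEOREM 3.1. *Suppose $\lambda_n\sqrt{n\log n}\to\gamma\in[0,\infty)$.*

(i) *Under any max-stable copulas with indices $\lambda_n$,*
$$\sqrt{n\log n}\,\mathrm h_n\xrightarrow{\mathcal L}N(\gamma/2,1).$$
*In particular, the limit under independence is $N(0,1)$.*

(ii) *The minimum power of the harmonic test over $\mathcal A(\lambda_n,1)$ tends to $\Phi(\gamma/2-z_\alpha)$.*

(iii) *Let $\gamma>0$. For any tests $\xi_n$ of asymptotic level $\alpha$ at $\Pi$, even with known margins,*
$$\limsup_{n\to\infty}\ \inf\{\mathrm E_C\xi_n: C\text{ max-stable},\ \lambda(C)=\lambda_n\}\le\Phi(\gamma/2-z_\alpha).$$

The normalization in (i) is the one Tawn (1988) found in the logistic model. The theorem shows that it governs the whole max-stable class and identifies the optimal constant. Since $\mathrm h_n$ is distribution free under independence, exact critical values can also be obtained from random permutations.

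3.2. *Power comparison with the gamma test.* Take unit Fréchet margins and a fixed threshold $u\ge0$. The quotient correlation of Zhang (2008) is
$$\mathrm q_{u,n}=\frac{A_n+B_n-2}{A_nB_n-1},\qquad A_n=\max_{i\le n}\frac{Y_i\vee u}{X_i\vee u},\quad B_n=\max_{i\le n}\frac{X_i\vee u}{Y_i\vee u}.$$
The gamma test rejects when $(1-e^{-1/u})\,n\mathrm q_{u,n}$ exceeds the upper $\alpha$-quantile $\zeta_\alpha$ of a gamma$(2,1)$ variable $\zeta$.

EXAMPLE 3.1. Let $X=(1-\lambda)Z_1\vee\lambda Z_0$ and $Y=(1-\lambda)Z_2\vee\lambda Z_0$, where the $Z_j$ are independent unit Fréchet variables and $0<\lambda<1$. This pair is max-stable with index $\lambda$. For $t>1$, the event $Y\vee u>t(X\vee u)$ is the event $(1-\lambda)Z_2>t(X\vee u)$. Its probability is asymptotic to $(1-\lambda)(1-e^{-1/u})/t$.

The same holds with $X$ and $Y$ interchanged, and the two events are disjoint. Hence $n/A_n$ and $n/B_n$ converge to independent exponential variables, and the power of the gamma test tends to $\mathrm P\{\zeta>(1-\lambda)\zeta_\alpha\}$. At $\alpha=0.05$ this limit is $0.11$ for $\lambda=0.2$ and $0.31$ for $\lambda=0.5$. By Theorem 3.1(ii), the harmonic test has power tending to one as soon as $\lambda\sqrt{n\log n}\to\infty$.

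**4. The unrestricted hypothesis of tail independence.** Call a sequence of tests *universally valid* if $\limsup_n\mathrm E_C\xi_n\le\alpha$ for each fixed tail independent $C$. No uniformity is required, and the margins may be known.

THEOREM 4.1. (i) *Let $\xi_n$ be universally valid and let $\varepsilon>0$. There are a tail independent copula $C^*$, a number $r_0>0$ and an integer $N$ such that*
$$\mathrm E_{(1-r)C^*+rD}\,\xi_n\le\alpha+\varepsilon$$
*for every copula $D$, every $r\in[0,r_0]$ and every $n\ge N$.*

(ii) *Let $b:(0,1]\to[0,1]$. There is a universally valid sequence with $\liminf_n\mathrm E_C\xi_n\ge b(\lambda(C))$ for every $C$ with $\lambda(C)>0$ if and only if*
$$\limsup_{\lambda\downarrow0}b(\lambda)\le\alpha.$$
*In that case $\xi_n$ can be taken to be a continuous function of $\mathrm h_n$.*

Thus one can be universally valid and consistent against all indices above any chosen positive number, but not against all positive indices. The obstruction does not come from irregular alternatives, since $D$ may be a Gumbel or Student copula.

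**5. Optimal test statistics for tail independence.**

5.1. *A Ledford–Tawn bound.* Fix $t_0\in(0,1/2]$. Let $\psi$ be positive, continuous and nondecreasing on $(0,t_0]$, and regularly varying at zero with index $1/\eta$. We test $\mathcal N(\psi)$ against $\mathcal B(\lambda)$, where
$$
\begin{aligned}
\mathcal N(\psi)&=\{C:\delta(t)\le\psi(t)\text{ for }t\le t_0\},\\
\mathcal B(\lambda)&=\{C:\delta(t)\ge\lambda t\text{ for }t\le t_0\}.
\end{aligned}\tag{5.1}
$$
Only the diagonal is restricted. The class $\mathcal B(\lambda)$ contains all max-stable copulas with index at least $\lambda$. The test statistic is
$$
G_n(k)=\sum_{i=1}^n\log_+\frac{k}{M_i}. \tag{5.2}
$$

Let $\Gamma(\mu)$ be a sum of a Poisson$(\mu)$ number of independent unit exponential variables. It is gamma distributed given the number of terms. For $\mu>-\log(1-\alpha)$, define $c_\alpha>0$ and the power $\pi$ by
$$
\mathrm P\{\Gamma(\mu)>c_\alpha\}=\alpha,\qquad \pi=\mathrm P\{\Gamma(\mu/\eta)>\eta c_\alpha\}. \tag{5.3}
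$$
The restriction on $\mu$ only avoids randomization at the atom of $\Gamma(\mu)$ at zero. As $\mu\to\infty$, we have $\pi\to1$.

THEOREM 5.1. *Let $0<\eta<1$. Choose $k=k_n$ with $n\psi(k/n)\to\mu$, and put $\lambda_n=\mu/(\eta k)$. Consider the test that rejects when $G_n(k)>\eta c_\alpha$.*

(i) *It has asymptotic level $\alpha$ on $\mathcal N(\psi)$.*

(ii) *Its minimum power over $\mathcal B(\lambda_n)$ tends to $\pi$.*

(iii) *Let $C_n$ be any copulas such that, for every $x>0$ and some $A>0$,*
$$
n\delta_{C_n}(xk/n)\to\frac{\mu x}\eta,\qquad \limsup_{n\to\infty}\ \sup_{Ak/n\le t\le t_0}\frac{\delta_{C_n}(t)}{\psi(t)}<1. \tag{5.4}
$$
*Then our test has limiting power $\pi$ at $C_n$, and all tests of asymptotic level $\alpha$ on $\mathcal N(\psi)$ satisfy $\limsup_n\mathrm E_{C_n}\xi_n\le\pi$.*

*The copulas $\lambda_nC^++(1-\lambda_n)C^-$ belong to $\mathcal B(\lambda_n)$ and satisfy (5.4). Hence $\pi$ is the exact limiting minimax power.*

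For $\psi(t)=Kt^{1/\eta}$ the choices are
$$
k=n\Big(\frac{\mu}{Kn}\Big)^{\eta},\qquad\lambda_n=\frac{K^\eta}{\eta}\Big(\frac\mu n\Big)^{1-\eta}. \tag{5.5}
$$
Part (iii) says more than minimaxity. Even a test designed for one known dependence structure cannot do better against it, as long as (5.4) holds. The theorem also settles the choice of threshold: under the null hypothesis, the optimal $k$ leaves only a bounded number of joint exceedances.

Tail independence can also hold with $\eta=1$. In that case the power jumps at a sharp threshold.

PROPOSITION 5.2. *Suppose $\psi(t)/t$ is slowly varying and decreases to zero as $t\downarrow0$. Let $n\psi(k/n)\to1$ and $\lambda_n=\gamma/k$. If $\gamma>1$, there are rank tests of $\mathcal N(\psi)$ against $\mathcal B(\lambda_n)$ whose two maximal error probabilities tend to zero. If $0<\gamma<1$, the minimum power over $\mathcal B(\lambda_n)$ of any tests of asymptotic level $\alpha$ on $\mathcal N(\psi)$ has upper limit at most $\alpha$.*

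5.2. *Bounded mean square contingency.* Fix $t_0\in(0,1]$. Let $\mathcal P(\varphi)$ be the class of copulas that have, on $[0,t_0]^2$, a density $c$ with
$$
\int_{[0,t_0]^2}(c-1)^2\le\varphi^2. \tag{5.6}
$$
For $t_0=1$ the integral is Pearson's mean square contingency. For $\varphi=0$ we recover the null model of Zhang (2008, Section 5), with independent exceedances and arbitrary dependence below the threshold.

By the Cauchy–Schwarz inequality, $|\delta(t)-t^2|\le t\,\|(c-1)\mathbf 1_{[0,t]^2}\|_2=o(t)$. So every member of $\mathcal P(\varphi)$ is tail independent. The exponent 2 is the smallest with this property: the tail dependent copulas in Lemma 8.4 have densities in $L^q$ for all $q<2$.

We use the censored statistic
$$
H_n(t_0)=\sum_{i=1}^n\Big(\frac1{M_i}-\frac1{nt_0}\Big)_+, \tag{5.7}
$$
which equals $H_n-1$ when $t_0=1$.

THEOREM 5.3. *Let $\varphi_n\ge0$ be bounded, and let $0<\beta<1-\alpha$. Put*
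$$
\ell_n=\log(\sqrt n+n\varphi_n),\qquad\lambda_n^*=\sqrt{\frac2{\ell_n}}\Big(\varphi_n+\frac{z_\alpha+z_\beta}{\sqrt n}\Big).
$$
*Consider the test that rejects when*
$$
H_n(t_0)>t_0+\sqrt{2\ell_n}\Big(\varphi_n+\frac{z_\alpha}{\sqrt n}\Big)+\varphi_n\ell_n^{1/4}. \tag{5.8}
$$

(i) *It has asymptotic level $\alpha$ on $\mathcal P(\varphi_n)$.*

(ii) *For each $\varepsilon>0$, its minimum power over $\mathcal A((1+\varepsilon)\lambda_n^*,t_0)$ has lower limit greater than $1-\beta$.*

(iii) *For each $\varepsilon\in(0,1)$, there are max-stable copulas $C_n$ with indices $(1-\varepsilon)\lambda_n^*$ such that all tests of asymptotic level $\alpha$ on $\mathcal P(\varphi_n)$ satisfy $\limsup_n\mathrm E_{C_n}\xi_n<1-\beta$. This holds even if the margins are known.*

The statistic does not depend on $\varphi_n$; only the critical value does. The boundary moves from $2(z_\alpha+z_\beta)/\sqrt{n\log n}$ at $\varphi_n=0$ to $\varphi\sqrt{2/\log n}$ at constant $\varphi>0$.

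**6. Examples.**

(a) *Gaussian null distributions.* A Gaussian copula with correlation $\rho\in[0,1)$ has mean square contingency $\rho^2/(1-\rho^2)$. By hypercontractivity [Nelson (1973)], it also satisfies $\delta(t)\le t^{2/(1+\rho)}$. Hence Theorem 5.1, with $K=1$ and $\eta=(1+\rho_0)/2$, gives a test that is valid for all $\rho\in[0,\rho_0]$. It detects indices of order $n^{-(1-\rho_0)/2}$.

The gamma test with a fixed threshold $u>0$ is not valid here. If $\rho>0$, then $\mathrm P(X\le a\mid Y>y)\to0$ as $y\to\infty$, for each $a$. Therefore, as $t\to\infty$,
$$\mathrm P\{Y\vee u>t(X\vee u)\}\le\mathrm P(Y>tu,X\le a)+\mathrm P(Y>ta)\le\frac{o(1)+1/a}{t}.$$
Since $a$ is arbitrary, $A_n$ and $B_n$ are $o_p(n)$. Thus $n\mathrm q_{u,n}\to\infty$ in probability, and the true hypothesis is rejected with probability tending to one.

(b) *Inverted max-stable null distributions.* Here $(-X,-Y)$ has a max-stable copula, and $\delta(t)=t^{1/\eta}$ exactly. Theorem 5.1 applies with $K=1$ whenever $\eta<1$.

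(c) *Max-stable alternatives.* Suppose $1/2<\eta<1$ and $\psi(t)>t^2$ on $(0,t_0]$. Then $k^2/n\to0$ and $\sup_{t\le t_0}t^2/\psi(t)<1$. By (2.2) and (8.9) below, every sequence of max-stable copulas with indices $\lambda_n$ satisfies (5.4). So the test based on $G_n(k)$ is asymptotically most powerful against logistic, Hüsler–Reiss and max-linear alternatives simultaneously.

**7. Concluding remarks.** A consistent test of tail independence cannot be had without restricting the null hypothesis. Once a Ledford–Tawn bound or a bound on the contingency is specified, the optimal power is explicit. It is attained using only the larger of the two ranks of each observation.

The results are asymptotic and concern independent observations. The approximations for $\mathrm h_n$ improve only logarithmically in $n$, so permutation critical values are preferable when testing independence. As an estimator of $\lambda$, the coefficient $\mathrm h_n$ avoids the choice of a threshold at the price of a logarithmic rate. Serial dependence and finite sample comparisons remain to be studied.

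**8. Technical arguments.** For a copula $D$, let $D^{[t]}$ be obtained by replacing the restriction of $D$ to $[0,t]^2$ by the product of its two margins, divided by $\delta_D(t)$. If $\delta_D(t)=0$, nothing is changed. Then $D^{[t]}$ is a copula within total variation distance $\delta_D(t)$ of $D$. It has a bounded density on $[0,t]^2$, so it is tail independent.

LEMMA 8.1. *Let $e(x)=\min\{(x\vee1)^{3/4},\,n^{1/4}(x\vee1)^{1/4}\}$. There is an absolute constant $c_0$ such that, for every copula and every $K\ge1$, the event*
$$\Omega_K=\{|M_i-nT_i|\le Ke(nT_i)\text{ for all }i\}$$
*has probability at least $1-c_0/K^2$.*

PROOF. Let $Z(t)=\sum_i(\mathbf 1_{\{U_i\le t\}}-t)$. The process $Z(t)/(1-t)$ is a martingale. Doob's inequality and symmetry about $1/2$ give $\mathrm E\sup_{t\le a\wedge1}Z(t)^2\le16na$. Apply this with $na=2^{j+1}$, for $0\le j\le\log_2n$. The probability that $|Z(t)|>Ke(nt)$ for some $t$ is then at most
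$$\frac{32}{K^2}\sum_j\frac{2^j}{e(2^j)^2}\le\frac{32}{K^2}\sum_j\{2^{-j/2}+(2^j/n)^{1/2}\}=O(K^{-2}).$$
Now $R_i-nU_i=Z(U_i)$, and similarly for $S_i$. Since $e$ is nondecreasing, the claim follows by taking maxima. $\square$

In the next three lemmas, $s=s_n$ satisfies $n^{-1/2}\le s\le\bar s$ for a constant $\bar s$, and
$$
\tau=\frac1{ns},\qquad\ell=\log\frac1\tau,\qquad f(t)=\Big(\frac1{t\vee\tau}-\frac1{t_0}\Big)_+,\qquad W_n=\frac1n\sum_{i=1}^nf(T_i).
$$
Note that $\tau\le n^{-1/2}\le s$ and $\ell\asymp\log n$. We take $n$ so large that $\tau<t_0$. All $O_p$ terms are uniform over the copulas concerned.

LEMMA 8.2. (a) *If $\delta(t)\le t^2+st$ for $t\le t_0$, then $H_n(t_0)=W_n+O_p(s)$.*

(b) *If $C\in\mathcal A(\lambda,t_0)$ with $\lambda\le s\wedge1$, then $H_n(t_0)\ge W_n^*-O_p(s)$. Here $W_n^*$ is computed from independent variables $T_i^*$ with distribution function $\delta^*(t)=t^2+\lambda t(1-t)^2$.*

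PROOF. (a) Put $x_i=nT_i$ and $w(x)=e(x)/(x\vee1)^2$. The function $w$ is nonincreasing, and $\delta(t)\le t^2/t_0^2+st$ on $[0,1]$. Integration by parts gives
$$
\mathrm E\sum_iw(x_i)\le\frac2{nt_0^2}\int_0^nxw(x)\,dx+s\int_0^nw(x)\,dx=O(n^{-1/2}+s)=O(s). \tag{8.1}
$$
For $0<\varepsilon\le1$, the expected number of $i$ with $x_i\le\varepsilon/s$ is $n\delta(\varepsilon\tau)\le2\varepsilon$. So $\sum_i(x_i^{-1}-s)_+$ has $O_p(1)$ nonzero terms, whose maximum is $O_p(s)$. Hence this sum is $O_p(s)$.

Now work on $\Omega_K$. If $x_i\ge(2K)^4$, then $Ke(x_i)\le x_i/2$, and so $|1/M_i-1/x_i|\le2Kw(x_i)$. Otherwise $w(x_i)\ge(2K)^{-8}$, while $1/M_i$ and $1/(x_i\vee s^{-1})$ are at most $1+\bar s$. In both cases,
$$\Big|\frac1{M_i}-\frac1{x_i\vee s^{-1}}\Big|\le K'w(x_i)+(x_i^{-1}-s)_+,$$
where $K'$ depends only on $K$ and $\bar s$. Apply the 1-Lipschitz map $y\mapsto(y-1/(nt_0))_+$ and sum over $i$. Since $K$ is arbitrary, (a) follows.

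(b) The function $\delta^*$ is continuous and strictly increasing. Define $T_i^*$ by $\delta^*(T_i^*)=\delta(T_i)$, and put $x_i^*=nT_i^*$. Only indices with $T_i^*<t_0$ contribute to $W_n^*$, and for these (3.1) gives $T_i\le T_i^*$. On $\Omega_K$ they satisfy
$$\frac1{M_i}\ge\frac1{x_i^*+Ke(x_i^*)}\ge\frac1{x_i^*\vee s^{-1}}-(K+\bar s)w(x_i^*).$$
Conclude by applying (8.1) to $\delta^*$. $\square$

Writing $f(T)$ as $\int_\tau^{t_0}\mathbf 1_{\{T\le t\}}t^{-2}\,dt$ gives
$$
\mathrm Ef(T)=\int_\tau^{t_0}\frac{\delta(t)}{t^2}\,dt,\qquad\mathrm Ef(T)^2=2\int_\tau^{t_0}\frac{\delta(t)}{t^2}\Big(\frac1t-\frac1{t_0}\Big)dt. \tag{8.2}
$$
Under $\Pi$, the first moment is $t_0-\tau$ and the second is at most $2\ell$. Also, if $\delta$ satisfies (2.2) with $\lambda\le s$, as $\delta^*$ does, then
$$
\mathrm Ef(T)=t_0+\lambda\ell+O(s). \tag{8.3}
$$

LEMMA 8.3. *Suppose the $T_i$ have a distribution function with $|\delta(t)-t^2|\le st$ for $t\le t_0$.*

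(A) *If $ns^2=o(\ell)$, then $s=o(\sqrt{\ell/n})$ and $(W_n-\mathrm EW_n)/\sqrt{2\ell/n}\xrightarrow{\mathcal L}N(0,1)$.*

(B) *If $\ell=O(ns^2)$, then $W_n-\mathrm EW_n=O_p(s)$.*

PROOF. By (8.2), $\mathrm Ef(T)^2=2\ell+O(1+ns^2)$, which gives (B). In case (A), $\mathrm Ef(T)=O(1+s\ell)=O(1)$, so $\operatorname{Var}f(T)\sim2\ell$. Moreover $0\le f\le ns=o(\sqrt{n\ell})$, so Lindeberg's condition holds. $\square$

The next lemma constructs the least favorable alternatives. Norms are taken in $L^2(\Pi)$.

LEMMA 8.4. *Fix $L>1$ and put $\kappa=2(1-1/L)$. Suppose $\lambda=\lambda_n\asymp s/\sqrt\ell$. For large $n$ there are max-stable copulas $C_n$ with indices $\lambda_n$, and copulas with densities $1+v_n$, such that:*

(a) *the total variation distance between the two copulas is $o(1/n)$;*

(b) *$\|v_n\|^2\sim\lambda^2\ell/\kappa$;*

(c) *along any subsequence on which $ns^2$ is bounded, $n\int v_n^2\mathbf 1_{\{|v_n|>\varepsilon\}}\,d\Pi\to0$ for each $\varepsilon>0$.*

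PROOF. Use the coordinates $x=-\log(1-u)$ and $y=-\log(1-v)$, in which $\Pi$ is $e^{-x-y}\,dx\,dy$. Put
$$g(x,y)=\frac{\mathbf 1_{\{1/L\le x/y\le L\}}}{\kappa\,(x\vee y)},\qquad\Lambda(x,y)=\int_0^x\!\!\int_0^yg.$$
Then $\Lambda$ is homogeneous of degree one, and $\Lambda(1,1)=1$. With $B=(1+\log L)/\kappa$, we have
$$0\le\Lambda_x,\Lambda_y\le B,\qquad\Lambda\le B(x\wedge y),\qquad g\Lambda\le B/\kappa.$$

For $\lambda B\le1/2$, let $C_n$ have joint survival function $\exp\{-x-y+\lambda\Lambda(x,y)\}$ in these coordinates. Its density with respect to $\Pi$ is
$$c=e^{\lambda\Lambda}\{(1-\lambda\Lambda_x)(1-\lambda\Lambda_y)+\lambda g\}\ge0.$$
It is max-stable with index $\lambda$. The bounds above give
$$|c-1-\lambda g|\le\text{const}\cdot\lambda(1+x+y)e^{(x+y)/4},$$
and therefore $\|c-1-\lambda g\|=O(\lambda)$.

Let $d=\tau/\ell$, and let $1+v_n$ be the density of $C_n^{[1-e^{-d}]}$. By (2.2), the corner $Q=\{x\vee y\le d\}$ has $C_n(Q)\asymp d(d+\lambda)$. Since $nd^2\le\ell^{-2}$ and $n\lambda d=\lambda/(s\ell)\to0$, (a) follows.

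Next, $d\le s/\ell=o(\lambda)$. On $Q$ we have $c\le2(1+\lambda g)$, so the marginal densities of the restriction of $C_n$ to $Q$ are $O(\lambda)$. Thus $v_n=O(\lambda/d)$ on $Q$, and $\|v_n\mathbf 1_Q\|=O(\lambda)$. Direct integration gives
$$\|g\mathbf 1_{\{x\vee y>a\}}\|^2=\kappa^{-1}\log(1/a)+O(1),\qquad0<a<1.$$
Put $v_n^0=\lambda g\mathbf 1_{\{x\vee y>\tau\}}$. It follows that
$$\|v_n^0\|^2\sim\lambda^2\ell/\kappa,\qquad\|v_n-v_n^0\|^2=O(\lambda^2\log\ell),$$
which proves (b). If $ns^2$ is bounded, then $\sup v_n^0\le\lambda ns/\kappa\to0$ and $n\|v_n-v_n^0\|^2\to0$. This proves (c). $\square$

We record a standard consequence. Suppose (c) applies, $n\|v_n\|^2\to\sigma^2>0$, and $\theta_n\to\theta$ in $[0,1]$. Under $\Pi$, the sum $\Delta_n=\sum_iv_n(U_i,V_i)$ converges to $N(0,\sigma^2)$, and Taylor expansion gives
$$\sum_i\log\{1+\theta_nv_n(U_i,V_i)\}=\theta\Delta_n-\theta^2\sigma^2/2+o_p(1).$$
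The same expansion holds with $\theta_n$ replaced by 1. Now use Le Cam's third lemma [van der Vaart (1998), Chapter 6], the Neyman–Pearson lemma and (a). They show that tests of asymptotic level $\alpha$ at the density $1+\theta_nv_n$ satisfy
$$
\limsup_n\mathrm E_{C_n}\xi_n\le\Phi\{(1-\theta)\sigma-z_\alpha\}. \tag{8.4}
$$

PROOF OF THEOREM 2.1. Take $s=t_0=1$. Lemma 8.2(a) applies because $\delta(t)\le t$. By (8.2), $\mathrm EW_n$ is the integral in (2.4), and $\operatorname{Var}W_n\le2$. This proves (2.4). If $\delta(t)/t\to\lambda$, the integral is $(\lambda+o(1))\log n$, while $a_n-b_n\sim\log n$. $\square$

PROOF OF THEOREM 3.1. Take $t_0=1$ and $s=n^{-1/2}$, so that $2\ell=\log n$ and case (A) of Lemma 8.3 holds. Under a max-stable copula, Lemma 8.2(a) and (8.3) give
$$\sqrt{n/\log n}\,(H_n-2)\xrightarrow{\mathcal L}N(\gamma/2,1).$$
Since $b_n=2+O(n^{-1}\log n)$, this is (i).

The same calculation for $W_n^*$, with Lemma 8.2(b), gives the lower bound in (ii). Equality follows from (i).

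For (iii), apply Lemma 8.4. Here $\sigma=\gamma/\sqrt{2\kappa}$. Use (8.4) with $\theta_n=0$, and let $L\to\infty$, so that $\kappa\to2$. $\square$

PROOF OF THEOREM 4.1. (i) Fix the margins. On the set of tail independent copulas, define
$$\varrho(C,C')=\sup_{0<t\le1}\frac{|C-C'|([0,t]^2)}{t},$$
where $|C-C'|$ is the total variation measure. This is a metric bounded by 2.

The metric is complete. Indeed, a Cauchy sequence converges in total variation to a copula, as one sees by taking $t=1$. It then converges in $\varrho$, by lower semicontinuity of the supremum. The ratios $\delta(t)/t$ converge uniformly, so the limit is tail independent.

The sets $F_N=\{C:\mathrm E_C\xi_n\le\alpha+\varepsilon\text{ for all }n\ge N\}$ are closed and cover the space. By Baire's theorem, some $F_N$ contains a closed ball, with center $C^*$ and radius $2r_0$, say, where $0<r_0\le1$. For $r\le r_0$ and any $D$, the copula $(1-r)C^*+rD^{[t]}$ is tail independent and lies in this ball. Fix $n\ge N$ and let $t\downarrow0$. Convergence in total variation proves (i).

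(ii) Taking $D=C^+$ in (i) gives copulas with index $r$. Thus $b(r)\le\alpha+\varepsilon$ for $r\le r_0$, which proves necessity.

For sufficiency, let $\bar b(x)=\alpha\vee\sup_{0<\lambda\le x\wedge1}b(\lambda)$. Put $\tilde b(x)=x^{-1}\int_x^{2x}\bar b$ for $x>0$, and $\tilde b(x)=\alpha$ for $x\le0$. Then $\tilde b$ is continuous and $\tilde b\ge b$ on $(0,1]$. By Theorem 2.1, the test $\xi_n=\tilde b(\mathrm h_n)$ has limiting power $\tilde b(\lambda(C))$. $\square$

PROOF OF THEOREM 5.1. Write $p=1/\eta$ and $x_i=nT_i/k$. Since $\psi(t)/t\to0$, we have $k\to\infty$ and $k/n\to0$. Also $n\psi(xk/n)\to\mu x^p$ uniformly on compact subsets of $(0,\infty)$. Fix $\varepsilon\in(0,1)$. By Lemma 8.1, with probability tending to one uniformly in $C$,
$$
|M_i/k-x_i|\le\varepsilon(x_i\vee\varepsilon)\qquad\text{for all }i. \tag{8.5}
$$

*Level.* On $\mathcal N(\psi)$, the probability that some $x_i\le\varepsilon$ is at most $\mu\varepsilon^p+o(1)$. Off this event, (8.5) gives
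$$G_n(k)\le\sum_i\log_+\frac1{(1-\varepsilon)x_i}.$$
The summands are nonincreasing in $T_i$, and they vanish unless $T_i=O(k/n)$. So the sum is stochastically largest when the $T_i$ have distribution function $\psi$ near zero. In that case the $x_i$ converge to a Poisson process with mean function $\mu x^p$, and the sum converges to $\eta\,\Gamma(\mu(1-\varepsilon)^{-p})$. Letting $\varepsilon\downarrow0$ proves (i).

*Power.* By (8.5),
$$G_n(k)\ge\sum_i\log_+\frac1{(1+\varepsilon)(x_i\vee\varepsilon)}.$$
On $\mathcal B(\lambda_n)$, this sum is stochastically smallest when $\delta(t)=\lambda_nt$ near zero. The $x_i$ then converge to a Poisson process of rate $\mu p$. For the points $x_j$ of this process,
$$G=\sum_j\log_+(1/x_j)$$
has the law of $\Gamma(\mu p)$. Letting $\varepsilon\downarrow0$ shows that the lower limit of the minimum power is at least $\pi$. Under (5.4) the $x_i$ have this same Poisson limit. Then (8.5) gives $G_n(k)\xrightarrow{\mathcal L}G$, and the limiting power at $C_n$ is $\pi$.

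*A null distribution close to $C_n$.* Define
$$\omega(x)=\begin{cases}0,&x\le\varepsilon,\\(1-\varepsilon)x^{p-1},&\varepsilon<x\le1,\\1,&x>1.\end{cases}$$
Let $Q_n$ be the probability law with density $\omega(nT/k)/z_n$ with respect to $C_n$. By (5.4),
$$n(1-z_n)\to\mu p\int_0^1(1-\omega),$$
so $1-z_n\le c_1/n$ for a constant $c_1$. The marginal distribution functions of $Q_n$ are continuous, and their values at $t$ are at least $t-c_1/n$. Hence the diagonal $\tilde\delta_n$ of the copula of $Q_n$ satisfies
$$
\tilde\delta_n(t)\le Q_n(T\le t+c_1/n). \tag{8.6}
$$

We claim that $\tilde\delta_n\le\psi$ on $(0,t_0]$ for large $n$. For $Ak/n\le t\le t_0$, (8.6) gives
$$\frac{\tilde\delta_n(t)}{\psi(t)}\le\frac1{z_n}\Big\{\frac{\delta_{C_n}(t)}{\psi(t)}+\frac{2c_1}{n\psi(Ak/n)}\Big\}.$$
By (5.4), this is less than one for large $n$, after enlarging $A$ if necessary.

For $t=xk/n$ with $x\le\varepsilon/2$, the right side of (8.6) is eventually zero. For $\varepsilon/2\le x\le A$, $n$ times the right side converges uniformly to $m(x)=\mu p\int_0^x\omega$. If $x\le1$, then $m(x)\le(1-\varepsilon)\mu x^p$. If $x>1$, convexity gives
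$$m(x)\le(1-\varepsilon)\mu+\mu p(x-1)\le\mu x^p-\varepsilon\mu.$$
So $m(x)<\mu x^p$ throughout this compact interval, and the claim follows. Transforming $Q_n$ by the marginal quantile functions of the alternative now gives a distribution of $(X,Y)$ that belongs to the null hypothesis.

*The power bound.* The likelihood ratio of the two samples is $L_n=z_n^{-n}\prod_i\omega(x_i)$. For any $y>0$ and any test,
$$
\mathrm E_{C_n}\xi_n\le y\,\mathrm E_{Q_n}\xi_n+\mathrm E_{C_n}(1-yL_n)_+. \tag{8.7}
$$
Under $C_n$, the ratio $L_n$ converges in law to $\exp\{\mu p\int_0^1(1-\omega)\}\prod_j\omega(x_j)$. As $\varepsilon\downarrow0$, this limit converges almost surely to
$$L_\infty=\exp\{\mu p-\mu-(p-1)G\}.$$
This is the likelihood ratio, on $(0,1]$, of the Poisson process with mean function $\mu x^p$ to the process of rate $\mu p$. Under the former, $G$ has the law of $\eta\,\Gamma(\mu)$.

Choose $y$ so that $\{yL_\infty<1\}=\{G>\eta c_\alpha\}$. Then $\mathrm E[L_\infty;\,yL_\infty<1]=\alpha$, and (8.7) yields
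$$
\limsup_n\mathrm E_{C_n}\xi_n\le y\alpha+\mathrm E(1-yL_\infty)_+=y\alpha+\pi-y\alpha=\pi. \tag{8.8}
$$
This proves (iii).

Finally, $\lambda_nC^++(1-\lambda_n)C^-$ has diagonal $\lambda_nt$ on $[0,1/2]$. The function $t/\psi(t)$ is regularly varying with negative index, so its supremum over $[t',t_0]$ is asymptotic to its value at $t'$ as $t'\downarrow0$ [Bingham, Goldie and Teugels (1987), Theorem 1.5.3]. Thus
$$
\sup_{Ak/n\le t\le t_0}\frac{\lambda_nt}{\psi(t)}\to pA^{1-p}, \tag{8.9}
$$
which tends to zero as $A\to\infty$. Hence (5.4) holds for these copulas, and this also completes (ii). $\square$

PROOF OF PROPOSITION 5.2. Again $k\to\infty$, and (8.5) holds. Let $\gamma>1$, and reject when $\#\{i:M_i\le Ak\}>(1+\gamma)A/2$. As above, the upper limits of the two maximal errors are at most
$$\mathrm P\{\mathrm{Poisson}(A)>(1+\gamma)A/2\}\quad\text{and}\quad\mathrm P\{\mathrm{Poisson}(\gamma A)\le(1+\gamma)A/2\}.$$
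Both tend to zero as $A\to\infty$. It suffices to let $A$ increase slowly with $n$.

Let $\gamma<1$. Construct $Q_n$ from $C_n=\lambda_nC^++(1-\lambda_n)C^-$ with $\omega(x)=\mathbf 1_{\{x>\varepsilon\}}$. Monotonicity of $\psi(t)/t$ gives $\delta_{C_n}(t)/\psi(t)\le\gamma+o(1)$ for $k/n\le t\le t_0$. Also $m(x)=\gamma(x-\varepsilon)_+<x$, while $n\psi(xk/n)\to x$. The argument following (8.6) therefore puts $Q_n$ in the null hypothesis. By (8.7) with $y=1$, the upper limit of the power is at most $\alpha+1-e^{-\gamma\varepsilon}$. Let $\varepsilon\downarrow0$. $\square$

PROOF OF THEOREM 5.3. Take $s=\varphi_n+n^{-1/2}$, so that $\ell=\ell_n$. It suffices to consider arbitrary sequences of copulas in the classes concerned. By passing to subsequences, we may assume that case (A) or case (B) of Lemma 8.3 holds. Let $c_n$ denote the right side of (5.8).

(i) On $\mathcal P(\varphi_n)$ we have $|\delta(t)-t^2|\le st$ for $t\le t_0$. By (8.2) and the Cauchy–Schwarz inequality,
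$$\mathrm EW_n=t_0-\tau+\int(c-1)f(u\vee v)\,du\,dv\le t_0+\varphi_n\sqrt{2\ell}.$$
Lemma 8.2(a) now gives
$$H_n(t_0)-c_n\le(W_n-\mathrm EW_n)-z_\alpha\sqrt{2\ell/n}-\varphi_n\ell^{1/4}+O_p(s).$$
In case (A), the rejection probability is therefore at most $\alpha+o(1)$. In case (B), $\varphi_n\sim s$, and every term on the right other than $\varphi_n\ell^{1/4}$ is $O_p(s)$. The rejection probability then tends to zero.

(ii) Put $\lambda=(1+\varepsilon)\lambda_n^*$. Since $z_\alpha+z_\beta>0$, we have $\lambda\asymp s/\sqrt\ell$. By (8.3), for some constant $c_2>0$ and all large $n$,
$$\mathrm EW_n^*-c_n=z_\beta\sqrt{2\ell/n}+\varepsilon\lambda_n^*\ell-\varphi_n\ell^{1/4}+O(s)\ge z_\beta\sqrt{2\ell/n}+c_2s\sqrt{2\ell}.$$
Apply Lemmas 8.2(b) and 8.3, and recall that $s\ge n^{-1/2}$. In case (A), the lower limit of the power is at least $\Phi(z_\beta+c_2)>1-\beta$. In case (B), the power tends to one.

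(iii) Choose $L$ so large that $r=(1-\varepsilon)\sqrt{2/\kappa}<1$. Apply Lemma 8.4 with $\lambda=(1-\varepsilon)\lambda_n^*$. Then
$$\|v_n\|\sim r\{\varphi_n+(z_\alpha+z_\beta)/\sqrt n\}.$$
Put $\theta_n=1\wedge(\varphi_n/\|v_n\|)$. The copula with density $1+\theta_nv_n$ belongs to $\mathcal P(\varphi_n)$. We may assume that $\sqrt n\,\varphi_n\to a\in[0,\infty]$.

If $a=\infty$, then eventually $\theta_n=1$. By Lemma 8.4(a), the power at $C_n$ is at most $\alpha+o(1)$, and $\alpha<1-\beta$.

If $a<\infty$, then (8.4) applies with $\sigma=r(a+z_\alpha+z_\beta)$. Here
$$(1-\theta)\sigma=(\sigma-a)_+<z_\alpha+z_\beta,$$
so the upper limit of the power is less than $\Phi(z_\beta)=1-\beta$. $\square$
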